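# An elementary proof of critical small-data scattering for equivariant Skyrme maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geba, Nakanishi and Rajeev proved global well-posedness and scattering for the equivariant Skyrme equation with data small in a critical Besov space. Their proof uses Tataru's wave map spaces and null form estimates. We prove the full theorem by one contraction in the norm that appears in its statement. The proof combines Li's change of variable with the observation that this norm is an algebra norm for both products $fg$ and $|x|fg$.

## 1. Introduction

The equivariant Skyrme equation is

$$
A(u_{tt}-u_{rr})-\frac2r u_r+\frac{\sin 2u}{r^2}\Big[1+\alpha^2\Big(u_t^2-u_r^2+\frac{\sin^2u}{r^2}\Big)\Big]=0,
\qquad A=1+\frac{2\alpha^2\sin^2u}{r^2}. \tag{1}
$$

Put $u=rv$ and regard $v$ as a radial function on $\mathbb R^5$, with $r=|x|$. Write $\Box=\partial_t^2-\Delta$ and $\partial=(\partial_t,\nabla)$. Dividing (1) by $rA$ gives

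$$
\Box v+N=0, \tag{2}
$$

where

$$
AN=\frac{\sin2u-2u}{u^3}v^3+\alpha^2\Big[\frac{\sin2u\,(\sin^2u-u^2)}{u^5}v^5+\frac{4\sin u\,(\sin u-u\cos u)}{u^3}v^3v_r+\frac{\sin2u}{u}\,v\,(v_t^2-v_r^2)\Big].
$$

Solutions are radial and are understood in the sense of distributions. Unless indicated otherwise, function spaces are over $\mathbb R^5$. Set

$$
Y=\dot B^{3/2}_{2,1}\cap L^2,\qquad Z=\dot B^{3/4}_{4,1}\cap\dot B^{-3/4}_{4,2}.
$$

**Theorem 1** (Geba–Nakanishi–Rajeev [GNR]). *There is $\delta>0$ with the following property. For radial initial data that decay as $r\to\infty$ and satisfy $\|\partial v(0)\|_Y\le\delta$, equation (2) has a unique global solution with*

$$
\partial v\in C(\mathbb R;Y)\cap L^2(\mathbb R;Z).
$$

*Moreover, there are free waves $v_\pm$ such that $\|\partial(v-v_\pm)(t)\|_Y\to0$ as $t\to\pm\infty$.*

### Previous work

To my knowledge, the only previous proof of Theorem 1 is the original one. It estimates the first three terms of $N$ separately in $L^1_tY$. For the term containing $v_t^2-v_r^2$, it iterates in Tataru's spaces [T] and uses his product and null form estimates. It also needs a new weighted product estimate in those spaces, proved by decomposing in frequency and in distance to the light cone. The same method was applied to the Faddeev model in [GNZ].

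Li [Li] found a change of variable that removes the derivative terms from (2). He used it to prove global regularity for large data in $H^k$, for integers $k\ge4$. Geba and Grillakis [GG] extended this to $H^s$, $s>7/2$. Recently Jeong [J] used the same change of variable to prove global well-posedness and soliton resolution in the energy space, and global well-posedness in $H^s$ for $s>5/2$. These large-data statements do not include the endpoint space, the global bound in $L^2_tZ$, or scattering in the critical norm.

### What is new

For an interval $I$, let $S=S(I)$ be the Banach space of real radial functions $f(t,x)$ that decay as $r\to\infty$, have $\partial f\in C(I;Y)$, and satisfy

$$
\|f\|_S:=\|\partial f\|_{L^\infty(I;Y)}+\|\partial f\|_{L^2(I;Z)}<\infty .
$$

We write Li's identity in the form

$$
\Box\big(v+v^3P(v,rv)\big)=v^3Q(v,rv),
$$

with $P,Q$ analytic. We then solve this equation directly for $v\in S$ using three inequalities, whose constants are independent of $I$ and of $t_0\in I$:

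$$
\|f\|_S\lesssim\|\partial f(t_0)\|_Y+\|\Box f\|_{L^1Y}, \tag{I}
$$

$$
\|f_1f_2f_3\|_{L^1Y}\lesssim\|f_1\|_S\|f_2\|_S\|f_3\|_S, \tag{II}
$$

$$
\|fg\|_S+\|rfg\|_S\lesssim\|f\|_S\|g\|_S. \tag{III}
$$

The new points are the elementary estimate (III) and the resulting iteration. By (III), the term $v^3P(v,rv)$ can be left under the wave operator, so we need no estimates for the inverse of the change of variable. The proof uses no auxiliary iteration space, null form estimate or paraproduct. It also gives Lipschitz dependence on the data.

The idea of summing power series by means of a bound for $rfg$ comes from [GNR], where it is carried out in Tataru's spaces. A fixed-time version appears in [GNZ]. No result from the papers mentioned above is assumed here. In particular, we prove both Li's identity and the Strichartz estimate (I).

For completeness, Section 6 proves the companion theorem of [GNR] on the Adkins–Nappi model.

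## 2. Standard facts

We write $f_\lambda$, $\lambda\in2^{\mathbb Z}$, for the Littlewood–Paley pieces of $f$. A radial function with gradient in $L^2$ decays at infinity exactly when it belongs to $L^{10/3}$. If $f_t\in C(I;H^1)$, decay at one time implies decay at all times.

We use the Sobolev and Bernstein inequalities, and the inequalities of Hardy and Rellich:

$$
\|g/r\|_p\lesssim\|\nabla g\|_p\quad(1<p<5),\qquad \|g/r^2\|_2\lesssim\|\nabla^2g\|_2 . \tag{3}
$$

We also use the following descriptions of Besov spaces by real interpolation and duality [BL, Chapter 6]:

$$
Y=(L^2,H^2)_{3/4,1},\qquad \dot B^{3/4}_{p,q}=(L^p,\dot W^{1,p})_{3/4,q},\qquad \dot B^{-3/4}_{4,2}=\big(\dot B^{3/4}_{4/3,2}\big)^* . \tag{4}
$$

Note that $H^2\subset Y\subset H^1\cap L^4$. **Throughout, $X$ denotes either $Y$ or $Z$.** For decaying $f$,

$$
\|f\|_{W^{1,10/3}}\lesssim\|\nabla f\|_{H^1},\qquad
\|f\|_{W^{1,5}}+\|f\|_\infty\lesssim\|\nabla f\|_X,\qquad
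\|f\|_X\lesssim\|f\|_2+\|\nabla f\|_X . \tag{5}
$$

The first bound is Sobolev's inequality. For the second, $X\subset\dot B^{1/4}_{4,1}\cap\dot B^{-3/4}_{4,2}$, and we apply the embeddings $\dot B^{1/4}_{4,2}\subset L^5$ and $\dot B^{5/4}_{4,1}\subset L^\infty$. For the third, Bernstein's inequalities bound the frequencies $\lambda\le1$ by $\|f\|_2$ and the others by $\|\nabla f\|_X$.

Finally, Fourier inversion for a radial function reads

$$
f(x)=c\int_{\mathbb R^5}\hat f(\xi)\,J(|\xi|x)\,d\xi,\qquad J(x)=\frac{3(\sin r-r\cos r)}{r^3}, \tag{6}
$$

because $J(x)$ is the mean of $e^{ix\cdot\omega}$ over $\omega\in\mathbb S^4$. The function $J$ is smooth, and the formula shows that

$$
|\nabla^kJ(x)|\lesssim_k(1+r)^{-2}\qquad(k\ge0). \tag{7}
$$

## 3. Removing the derivative terms

For $0\le s\le1$, put $\tau=\sin(su)/u$ and $a=\sqrt{1+2\alpha^2v^2\tau^2}$. Define

$$
P(v,u)=\int_0^1\frac{2\alpha^2\tau^2}{1+a}\,ds,\qquad Q(v,u)=\int_0^1\tau^2(3a+a^{-3})\,ds .
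$$

These functions are real analytic on $\mathbb R^2$ and even in $u$. Set

$$
F(v)=v^3P(v,rv),\qquad G(v)=v^3Q(v,rv).
$$

**Lemma 2** (Li's identity). *A function $v\in S$ solves (2) if and only if*

$$
\Box\big(v+F(v)\big)=G(v). \tag{8}
$$

*Proof.* Following the notation of [J], let

$$
h(r,u)=\sqrt{r^2+2\alpha^2\sin^2u},\qquad H(r,u)=\int_0^uh(r,y)\,dy,\qquad \phi=r^{-2}H(r,rv).
$$

The substitution $y=su$ gives $\phi=v\int_0^1a\,ds=v+F(v)$. By the chain rule,

$$
r^2\Box\phi=(\partial_t^2-\partial_r^2)(r^2\phi)+2\phi
=h(u_{tt}-u_{rr})+h_u(u_t^2-u_r^2)-2h_ru_r-H_{rr}+\frac{2H}{r^2},
$$

where subscripts on $h$ and $H$ are partial derivatives in the variables $(r,u)$. Let $E$ be the left side of (1). Since $h^2=r^2A$, $hh_r=r$ and $hh_u=\alpha^2\sin2u$, the last identity becomes

$$
r^2\Box\phi=\frac{r^2E}{h}+K(r,u),\qquad K=\frac{2H}{r^2}-H_{rr}-\sin u\cos u\,\Big(\frac h{r^2}+\frac1h\Big).
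$$

To compute $K$, write $b_1=h/r^2$, $b_2=1/h$ and $b_3=r^2/h^3$. Then $h_{rr}=b_2-b_3$, and

$$
\sin u\cos u\;\partial_u(b_1+b_2)=\cos^2u\,\frac{(h^2-r^2)^2}{r^2h^3}=(b_1-2b_2+b_3)\cos^2u .
$$

Therefore

$$
K_u=2b_1-(b_2-b_3)-(b_1+b_2)\cos2u-(b_1-2b_2+b_3)\cos^2u=(3b_1+b_3)\sin^2u .
$$

Since $K(r,0)=0$, integrating with $y=su$ gives $K=r^2G(v)$. As $E=rA(\Box v+N)$, we obtain

$$
\Box\phi-G(v)=A^{1/2}(\Box v+N). \tag{9}
$$

It remains to justify this computation for $v\in S$. Such a $v$ is bounded and has $\partial v\in L^\infty_t(H^1\cap L^4)$. Both $\phi$ and $A\ge1$ are smooth functions of $(x,v)$, by evenness in $r$. Hence $N$, $G(v)$ and all second derivatives of $v$ and $\phi$, except possibly $v_{tt}$ and $\phi_{tt}$, are locally square integrable in spacetime. Either of (2) and (8) puts one of these two remaining derivatives in $L^2_{\rm loc}$. The relation $\phi_t=A^{1/2}v_t$ then does the same for the other. So the chain rule applies, and (9) holds in $L^2_{\rm loc}$. ∎

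## 4. The three inequalities

### Proof of (I)

This follows from the endpoint Strichartz estimate [KT], whose radial case has a short proof by the familiar device of Plancherel's theorem in time. Let $g$ be radial, with $\hat g$ supported in $1/2\le|\xi|\le2$. By (6), the function $w=e^{\pm it|\nabla|}g$ is given by

$$
w(t,x)=c\int_0^\infty e^{\pm it\rho}J(\rho x)\,\hat g(\rho)\,\rho^4\,d\rho . \tag{10}
$$

Plancherel's theorem in $t$ and (7) give, for each $r$,

$$
\|rw\|_{L^2_t}+\|\partial_r(rw)\|_{L^2_t}\lesssim(1+r)^{-1}\|g\|_2 .
$$

By the one-dimensional Sobolev inequality,

$$
\|w(t)\|_{L^4(\mathbb R^5)}=c\|rw(t)\|_{L^4(0,\infty)}\lesssim\|rw(t)\|_{H^1(0,\infty)}.
$$

Squaring and integrating in $t$ gives $\|w\|_{L^2L^4}\lesssim\|g\|_2$. By scaling and Bernstein's inequality, every radial free wave therefore satisfies

$$
\|\partial w_\lambda\|_{L^2L^4}\lesssim\lambda^{3/4}\|\partial w_\lambda(t_0)\|_2 .
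$$

Sum this in $\ell^1$ with weight $\lambda^{3/4}$, and in $\ell^2$ with weight $\lambda^{-3/4}$. Together with conservation of energy at each frequency, this gives $\|w\|_S\lesssim\|\partial w(t_0)\|_Y$.

Duhamel's formula and Minkowski's inequality now give (I). They also show that the linear Cauchy problem with such data and a radial source in $L^1Y$ has its solution in $S$. ∎

### Proof of (II)

Apply at most two spatial derivatives to $f_1f_2f_3$. Up to a permutation of the factors, each resulting term is either $f_1\nabla^if_2\nabla^jf_3$ with $i,j\le1$, or $f_1f_2\nabla^2f_3$. By Hölder's inequality and (5), its $L^2$ norm is at most

$$
\|f_1\|_\infty\Big(\|f_2\|_{W^{1,5}}\|f_3\|_{W^{1,10/3}}+\|f_2\|_\infty\|\nabla^2f_3\|_2\Big)\lesssim\|\nabla f_1\|_Z\|\nabla f_2\|_Z\|\nabla f_3\|_Y .
$$

Integrate in time and use $H^2\subset Y$. ∎

### Proof of (III)

We show that $f$ and $rf$ are pointwise multipliers of $Y$ and $Z$. For a function $m$ on $\mathbb R^5\setminus\{0\}$, of class $C^1$ or $C^2$ respectively, put

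$$
[m]_1=\sup\big(|m|+r|\nabla m|\big),\qquad [m]_2=[m]_1+\sup\big(\min(r,1)^2|\nabla^2m|\big).
$$

**Lemma 3.** *For $g$ not necessarily radial,*

$$
\|mg\|_X\lesssim[m]_2\|g\|_X,\qquad \|mg\|_{H^1}\lesssim[m]_1\|g\|_{H^1}.
$$

*Proof.* The product rule gives

$$
|\nabla(mg)|\lesssim[m]_1\Big(|\nabla g|+\frac{|g|}r\Big),\qquad
|\nabla^2(mg)|\lesssim[m]_2\Big(|\nabla^2g|+\frac{|\nabla g|}r+\frac{|g|}{r^2}+|g|\Big).
$$

By (3), multiplication by $m$ has norm $O([m]_1)$ on $L^p$ and on $\dot W^{1,p}$ for $1<p<5$, and norm $O([m]_2)$ on $H^2$. The origin causes no difficulty, since $C_c^\infty(\mathbb R^5\setminus\{0\})$ is dense in these spaces. Now interpolate and dualize using (4), with $p=4$ and $p=4/3$. ∎

The next lemma is a radial Sobolev inequality for derivatives. Similar bounds are obtained from the Bessel representation in [Gl, Appendix B].

**Lemma 4.** *If $f$ is radial and decays at infinity, then*

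$$
[f]_2+[rf]_2\lesssim\|\nabla f\|_Y,\qquad [rf]_1\lesssim\|\nabla f\|_{H^1}.
$$

*Proof.* For $x\neq0$, differentiate (6) under the integral sign. By (7),

$$
r^j\big|\nabla_x^k\big(J(|\xi|x)\big)\big|\lesssim|\xi|^{k-j}\qquad(0\le j\le2).
$$

Using Cauchy–Schwarz on dyadic shells, we get

$$
|f|+r|\nabla f|+r^2|\nabla^2f|\lesssim\int|\hat f|\,d\xi\lesssim\sum_\lambda\lambda^{3/2}\|\nabla f_\lambda\|_2\lesssim\|\nabla f\|_Y,
$$

$$
r|f|+r^2|\nabla f|\lesssim\int|\xi|^{-1}|\hat f|\,d\xi\lesssim\sum_\lambda\lambda^{1/2}\|\nabla f_\lambda\|_2\lesssim\|\nabla f\|_{H^1}.
$$

The first line bounds $[f]_2$ and $r|\nabla^2(rf)|$. The second bounds $[rf]_1$. Since $\min(r,1)^2\le r$, together they bound $[rf]_2$. ∎

Now let $f,g\in S$. At a fixed time put

$$
D_X=\|\partial f\|_Y\|\partial g\|_X+\|\partial g\|_Y\|\partial f\|_X .
$$

Lemmas 3 and 4 give $\|\partial(fg)\|_X\lesssim D_X$. By (5) and Hölder's inequality, it follows that

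$$
\|fg\|_X\lesssim\|f\|_{10/3}\|g\|_5+\|\nabla(fg)\|_X\lesssim D_X .
$$

Finally,

$$
\partial(rfg)=(rf)\,\partial g+(rg)\,\partial f+(\partial r)\,fg,
$$

and $\partial r=(0,x/r)$ satisfies $[\partial r]_2<\infty$. So the same two lemmas give $\|\partial(rfg)\|_X\lesssim D_X$.

Take the $L^\infty_t$ norm when $X=Y$ and the $L^2_t$ norm when $X=Z$. This proves (III). The products decay at infinity because $f$ and $rf$ are bounded. Their derivatives are continuous in time with values in $Y$, by bilinearity and the fixed-time estimates. ∎

## 5. Proof of Theorem 1

**The nonlinear terms.** Iterating (III) gives

$$
\|r^kf_1\cdots f_n\|_S\le C^{n-1}\prod_{i=1}^n\|f_i\|_S\qquad(0\le k<n).
$$

Thus, for $\|v\|_S,\|w\|_S\le\varepsilon$,

$$
\|r^k(v^n-w^n)\|_S\le n(C\varepsilon)^{n-1}\|v-w\|_S .
$$

By Lemma 4, $|v|+|rv|\lesssim\varepsilon$. So for small $\varepsilon$ we may use the Taylor series of $P$ at the origin:

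$$
vP(v,rv)=\sum_{j,k\ge0}p_{jk}\,r^kv^{1+j+k},\qquad |p_{jk}|\le C^{1+j+k}.
$$

This series converges in $S$. It defines a map on the $\varepsilon$-ball of $S$ that vanishes at $0$ and has Lipschitz constant $O(1)$. The same holds for $vQ(v,rv)$. Multiply these two maps by $v^2$, using (III) for the first and (II) for the second. We obtain

$$
\|F(v)-F(w)\|_S+\|G(v)-G(w)\|_{L^1Y}\lesssim\varepsilon^2\|v-w\|_S . \tag{11}
$$

**Existence.** Suppose that $v,w$ lie in the $\varepsilon$-ball of $S(I)$, and that $\tilde v,\tilde w\in S(I)$ satisfy

$$
\Box(\tilde v+F(v))=G(v),\qquad \Box(\tilde w+F(w))=G(w).
$$

Apply (I) to $\tilde v-\tilde w+F(v)-F(w)$, and use (11) together with $\|\partial f(t_0)\|_Y\le\|f\|_S$. For a fixed small $\varepsilon$, independent of $I$, this gives

$$
\|\tilde v-\tilde w\|_S\le C_0\|\partial(\tilde v-\tilde w)(t_0)\|_Y+\tfrac12\|v-w\|_S . \tag{12}
$$

Take $I=\mathbb R$, $t_0=0$ and $\delta\le\varepsilon/(4C_0)$. For $v$ in the closed $\varepsilon$-ball, let $\Gamma v\in S$ be the solution $\tilde v$ of the linear equation $\Box(\tilde v+F(v))=G(v)$ that has the prescribed initial data.

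By (12) with $w=\tilde w=0$, we have $\|\Gamma v\|_S\le C_0\delta+\frac12\|v\|_S$, so $\Gamma$ preserves the ball. By (12) again, $\Gamma$ is a contraction. Its fixed point solves (8), hence (2) by Lemma 2, and satisfies

$$
\|v\|_S\le2C_0\delta\le\varepsilon/2 .
$$

Inequality (12) also shows that $v$ is a Lipschitz function of the data.

**Uniqueness.** Let $w$ be any solution in the class of the theorem with the same data. The set of times at which $(v,v_t)=(w,w_t)$ is closed and contains $0$. Let $t_0$ belong to this set. As a neighbourhood $I$ shrinks to $t_0$,

$$
\|w\|_{S(I)}\to\|\partial v(t_0)\|_Y\le\varepsilon/2 .
$$

For small $I$, Lemma 2 therefore lets us apply (12) with $\tilde v=v$ and $\tilde w=w$, and we get $v=w$ on $I$. The set is thus also open, so it is all of $\mathbb R$.

**Scattering.** Let $\phi=v+F(v)$. Since $\Box\phi=G(v)\in L^1(\mathbb R;Y)$, the functions

$$
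v_\pm(t)=\phi(t)-\int_{\pm\infty}^t\frac{\sin((t-s)|\nabla|)}{|\nabla|}\,G(v)(s)\,ds
$$

are radial free waves in $S$, and $\|\partial(\phi-v_\pm)(t)\|_Y\to0$ as $t\to\pm\infty$. We must replace $\phi$ by $v$ in this limit.

First, every radial free wave $w\in S$ satisfies

$$
[w(t)]_2\to0\qquad\text{as }|t|\to\infty. \tag{13}
$$

Indeed, Lemma 4 gives $\sup_t[w(t)]_2\lesssim\|\partial w(0)\|_Y$. By density, we may therefore assume that the Fourier transforms of the data lie in $C_c^\infty(\mathbb R^5\setminus\{0\})$. One integration by parts in (10), with (7), then gives $|\nabla^kw|\le C_w|t|^{-1}(1+r)^{-1}$ for $k\le2$. This implies (13).

Now write $F(v)=v^2g$, where $g=vP(v,rv)$ and $\|g\|_S\lesssim\delta$. Then $\partial F(v)=v\,(2g\,\partial v+v\,\partial g)$. At each time, Lemmas 3 and 4 give

$$
\|\partial F(v)\|_Y\lesssim\delta^2[v]_2\lesssim\delta^2\big([v_\pm]_2+\|\partial(v-v_\pm)\|_Y\big).
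$$

Insert this in $v-v_\pm=(\phi-v_\pm)-F(v)$. For small $\delta$ the last term can be absorbed, and we obtain

$$
\|\partial(v-v_\pm)(t)\|_Y\lesssim\|\partial(\phi-v_\pm)(t)\|_Y+[v_\pm(t)]_2\longrightarrow0\qquad(t\to\pm\infty).
$$

This completes the proof of Theorem 1. ∎

## 6. The Adkins–Nappi model

The second theorem of [GNR] concerns the equation

$$
\Box v=G_0(v):=-\frac{\sin2u-2u}{u^3}\,v^3-\frac{(u-\sin u\cos u)(1-\cos2u)}{u^5}\,v^5,\qquad u=rv. \tag{14}
$$

This equation has no derivative terms, and its original proof is already a Strichartz argument; see also [La]. It follows quickly from the estimates above.

**Theorem 5** ([GNR]). *Theorem 1 holds for (14), with $Y$ and $Z$ replaced by $Y'=\dot H^1\cap L^2=H^1$ and $Z'=\dot B^{1/4}_{4,2}\cap\dot B^{-3/4}_{4,2}$.*

*Proof.* Define $S'$ using $Y'$ and $Z'$. The proof of (I) applies, now summing in $\ell^2$ with the weights $\lambda^{1/4}$ and $\lambda^{-3/4}$. As in (5), the norm of $S'$ controls the norms of $L^\infty W^{1,10/3}$ and $L^2W^{1,5}$. By Sobolev's inequality it also controls those of $L^\infty L^{10}$ and $L^2L^{10}$.

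For $j=0,1$, the inequalities of Hölder and Sobolev give

$$
\|f_1f_2\nabla^jf_3\|_2\le\|f_1\|_{10}\|f_2\|_{10}\|f_3\|_{W^{1,10/3}},
$$

$$
\|f_1\cdots f_4\nabla^jf_5\|_2\le\|f_1\cdots f_4\|_{10/3}\|f_5\|_{W^{1,5}},
$$

$$
\|f_1\cdots f_4\|_{10/3}\lesssim\|\nabla(f_1\cdots f_4)\|_2\le\sum_{i\le4}\|\nabla f_i\|_5\prod_{l\le4,\ l\ne i}\|f_l\|_{10}.
$$

Integrating in time, we get $\|f_1\cdots f_n\|_{L^1H^1}\lesssim\prod_i\|f_i\|_{S'}$ for $n=3$ and $n=5$.

By Lemmas 3 and 4, multiplication by $rf$ has norm $O(\|f\|_{S'})$ on $L^1H^1$. The two coefficients in (14) are entire functions of $u$. Expanding them in powers of $rv$, as in Section 5, gives

$$
\|G_0(v)-G_0(w)\|_{L^1H^1}\lesssim\varepsilon^2\|v-w\|_{S'}
$$

on the $\varepsilon$-ball of $S'$, for small $\varepsilon$. This is (11) with $F=0$, so existence and uniqueness follow as before. Scattering follows directly from the formula for $v_\pm$, since now $\phi=v$. ∎

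## References

[BL] J. Bergh and J. Löfström, *Interpolation Spaces: An Introduction*, Springer, 1976.

[GG] D.-A. Geba and M. G. Grillakis, *Large data global regularity for the classical equivariant Skyrme model*, arXiv:1707.02917.

[GNR] D.-A. Geba, K. Nakanishi and S. G. Rajeev, *Global well-posedness and scattering for Skyrme wave maps*, Commun. Pure Appl. Anal. 11 (2012); arXiv:1106.5750.

[GNZ] D.-A. Geba, K. Nakanishi and X. Zhang, *Sharp global regularity for the 2+1-dimensional equivariant Faddeev model*, arXiv:1307.4721.

[Gl] I. Glogić, *Globally stable blowup profile for supercritical wave maps in all dimensions*, arXiv:2207.06952.

[J] U. Jeong, *Stable soliton resolution for the corotational Skyrme model*, arXiv:2611.05352.

[KT] M. Keel and T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998), 955–980.

[La] A. Lawrie, *Conditional global existence and scattering for a semi-linear Skyrme equation with large data*, arXiv:1311.0901.

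[Li] D. Li, *Global wellposedness of hedgehog solutions for the (3+1) Skyrme model*, Duke Math. J. 170 (2021); arXiv:1208.4977.

[T] D. Tataru, *Local and global results for wave maps I*, Comm. Partial Differential Equations 23 (1998), 1781–1793.
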